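\documentclass{amsbook}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\GH}{\mathbf{H}}
\newcommand{\GT}{\mathbf{T}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\PGL}{\mathsf{PGL}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\CD}{CD}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Int}{Int}
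\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\frontmatter

\title{The Cayley--Dickson problem for structurable division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The structurable division algebras of skew-dimension one and of type $E_6$, $E_7$
or $E_8$ coordinatize three of the nine families of exceptional algebraic groups
of relative rank one. It has been an open problem whether all of them arise from
the Cayley--Dickson process of Allison and Faulkner. We settle this problem for
each of the three types, over fields of characteristic different from $2$ and $3$.

In type $E_7$ the answer is yes. In type $E_6$ it is no, already over $\QQ$; we
give a second construction that yields all division algebras of this type up to
isotopy, with a division criterion and a classification. In type $E_8$ the answer
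is no in a strong sense: there are division algebras none of whose isotopes has a
non-trivial $\ZZ/2$-grading.
\end{abstract}

\maketitle

\chapter*{Introduction}

A {\em structurable algebra of skew-dimension one} is a structurable algebra whose
skew elements form a line. The simple ones are the forms of certain algebras of
$2\times2$ matrices with off-diagonal entries in a Jordan algebra. They are the
one class in the classification of central simple structurable algebras for which
the forms have not been described explicitly.

Boelaert, De Medts and Stavrova \cite{BDMS} proved that central simple
structurable division algebras, up to isotopy, correspond to adjoint simple
algebraic groups of relative rank one, and they expressed the Moufang set of the
group in terms of the algebra. The groups with Tits index
\[ \prescript{2}{}E_{6,1}^{35},\qquad E_{7,1}^{66},\qquad E_{8,1}^{133} \]
correspond to algebras of skew-dimension one and of dimension $20$, $32$ and $56$.
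We say that these algebras have type $E_6$, $E_7$ and $E_8$. For these three
indices, the description of the Moufang sets in \cite[Theorem 6.4.4]{BDMS} is
given only up to a quadratic descent.

The known explicit source of such division algebras is the Cayley--Dickson process
of Allison and Faulkner \cite{AF84}, which doubles a Jordan algebra with a norm of
degree $4$. Allison \cite{A90} asked whether every form of a matrix algebra can be
obtained in this way. The version for division algebras is singled out as a major
open problem in \cite[Remark 2.3.10]{BDMS}, where it is also reported that
Garibaldi expected a negative answer. De Medts \cite{DM} reformulated the question
in terms of hermitian cubic norm structures.

We solve this problem, and the answer depends on the type. Throughout, the base
field has characteristic different from $2$ and $3$.

Every algebra of type $E_7$ is isomorphic to a Cayley--Dickson algebra
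(Theorem~\ref{th:E7}).

In type $E_6$, we construct an algebra $\A(D,\sigma,u,\lambda)$ from a central
simple algebra $D$ of degree $3$ with a unitary involution $\sigma$, a symmetric
element $u$ and a scalar $\lambda$. Every division algebra of type $E_6$ is
isotopic to one of these. We decide when they are division algebras and when two
such division algebras are isotopic, and we show that the Cayley--Dickson process
produces exactly those with $D$ split (Theorem~\ref{th:E6}). Over a number field
it produces none at all, although division algebras of type $E_6$ exist over $\QQ$.

In type $E_8$, we construct division algebras such that no isotope has an
automorphism of order two, and no isotope has a proper subalgebra of skew-dimension
one and dimension greater than $8$ (Theorem~\ref{th:E8}). This rules out the
Cayley--Dickson process, and with it every other doubling process.

As a result, all structurable division algebras of skew-dimension one and their
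Moufang sets are now explicitly known, except in type $E_8$
(Corollary~\ref{co:list}). We do not obtain an explicit list in type $E_8$; that
problem remains open.

Several ingredients are due to others. The key to type $E_7$ is a descent theorem
for unitary involutions in degree $6$ of Qu\'eguiner-Mathieu and Tignol \cite{QT};
we include a proof because we need a torus that comes out of it. The parameters
$(D,\sigma,u,\lambda)$ are those of the second Tits construction of Albert
algebras, and our multiplication has the shape found by De Medts \cite{DM}. In
type $E_8$ we use the Rost invariant and Merkurjev's computation of its order
\cite{GMS}. Anisotropic groups of type $E_7$ with trivial Tits algebras go back to
Tits \cite{Ti90}. Their connection with structurable algebras was developed by
Garibaldi \cite{Gar}, and Garibaldi and Gille \cite{GG} showed that generic
exceptional groups can have very few subgroups.

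\section*{Organization of the paper}

Chapter~\ref{ch:skew} collects what we need about matrix algebras, their
automorphisms and the associated groups. In Chapter~\ref{ch:CD}, we show how to
recognize a Cayley--Dickson algebra from an automorphism of order two, and we find
an obstruction to being one. Chapters~\ref{ch:E7}, \ref{ch:E6} and~\ref{ch:E8}
treat the three types. Chapter~\ref{ch:MS} gives the resulting description of the
Moufang sets.

\mainmatter

\chapter{Structurable algebras of skew-dimension one}\label{ch:skew}

Let $k$ be a field of characteristic different from $2$ and $3$, with separable
closure $k_s$. Algebras are finite-dimensional. Subalgebras contain $1$ and are
stable under the involution. For the general theory of structurable algebras we
refer to \cite[Chapter 2]{BDMS}.

\section{Matrix algebras}

\begin{definition}
Let $J$ be a cubic Jordan algebra with norm $N$, non-degenerate trace form $T$,
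adjoint $\sharp$ and cross product $\times$, and let $\eta\in k^\times$. The
{\em matrix algebra} $M(J,\eta)$ is the space $k\oplus k\oplus J\oplus J$ with
multiplication
\begin{multline*}
(\alpha,\beta;x,y)(\alpha',\beta';x',y')
=\bigl(\alpha\alpha'+\eta T(x,y'),\ \beta\beta'+\eta T(y,x');\\
\alpha x'+\beta'x+\eta\,y\times y',\ \alpha'y+\beta y'+x\times x'\bigr)
\end{multline*}
and with the involution that interchanges $\alpha$ and $\beta$. One also allows a
degenerate variant, in which $N$ and $\times$ are zero and $J$ may be zero.
\end{definition}

Let $\A$ be a simple structurable algebra of skew-dimension one, and let $s_0\ne0$
be a skew element. By \cite[Lemma 2.1 and Proposition 4.5]{AF84}, $\A$ is central,
$s_0^2=\mu\in k^\times$, and $\A$ is isomorphic to a matrix algebra if and only if
$\mu$ is a square. In $M(J,\eta)$ we take $s_0=(1,-1;0,0)$. The two copies of $J$
are then
\[ V^\pm=\{v\mid s_0v=\pm v,\ vs_0=\mp v\}, \]
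and for $v=(0,0;x,0)\in V^+$ we have
\begin{equation}\label{eq:cube}
v^2=(0,0;0,2x^\sharp),\qquad v\,v^2=(6\eta N(x),0;0,0).
\end{equation}

\begin{definition}
We say that $\A$ has {\em type} $E_6$, $E_7$ or $E_8$ if over $k(\sqrt\mu)$ it
becomes $M(J,\eta)$ with $J$ central simple of degree $3$ and of dimension $9$,
$15$ or $27$, respectively. Such an algebra is {\em split} if it is isomorphic to
$M(J,1)$ with $J$ split.
\end{definition}

\begin{lemma}\label{le:split}
Let $\A=M(J,\eta)$ be of type $E_6$, $E_7$ or $E_8$.
\begin{enumerate}[\rm(i)]
\item If $N$ is isotropic, then $\A$ is split by an extension of degree at most $2$.
\item If $V^+$ has a $2$-dimensional subspace on which $v^2=0$, then $\A$ is split.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $J$ is not a division algebra. It is therefore a reduced algebra of
hermitian $3\times3$ matrices over a composition algebra $C$ of dimension $2$, $4$
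or $8$ \cite[\S37]{KMRT}. If $C$ is split, then $J$ is split, and there is a linear
bijection $\varphi$ of $J$ with $N(\varphi x)=\eta N(x)$. Let $\varphi^*$ be its
adjoint for $T$. Then
$(\alpha,\beta;x,y)\mapsto(\alpha,\beta;\varphi x,\eta(\varphi^*)^{-1}y)$ is an
isomorphism onto $M(J,1)$. This proves (i), since $C$ is split by an extension of
degree at most $2$.

If $C$ is a division algebra, then the subspaces $kx\ne0$ with $x^\sharp=0$ are the
points of the projective plane over $C$, and the cross product of two distinct
points is non-zero, as it represents the line joining them. So in (ii), $C$ is
split by~\eqref{eq:cube}.
\end{proof}

In particular, these algebras are split over $k_s$.

\section{The associated algebraic groups}

Let $\A$ be of type $E_n$. Its $5$-graded Lie algebra $K(\A)$ is a form of the
split simple Lie algebra of type $E_n$, graded by the highest coroot; the other
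matrix algebras give other types. See \cite{A79,Gar} and \cite[\S2.4]{BDMS}. Two
structurable algebras are isotopic if and only if their Lie algebras are
graded-isomorphic \cite[Proposition 12.3]{AH}.

Let $\GG(\A)=\Aut(K(\A))^\circ$, and let $\GH(\A)$ be the simply connected cover of
the derived group of the centralizer of the grading torus. Both groups depend only
on the isotopy class of $\A$, and both are split if $\A$ is split. The group
$\GH(\A)$ has type $A_5$, $D_6$ or $E_7$, and it acts on $K(\A)_1=\A$. In type
$E_6$, this representation is a form of the third exterior power of the natural
representation of $\SL_6$.

\begin{proposition}\label{pr:groups}
\begin{enumerate}[\rm(i)]
\item An algebra $\A$ of type $E_n$ is a division algebra if and only if $\GH(\A)$
is anisotropic.
\item Every adjoint group with index $\prescript{2}{}E_{6,1}^{35}$, $E_{7,1}^{66}$
or $E_{8,1}^{133}$ is $\GG(\A)$ for a division algebra $\A$ of type $E_6$, $E_7$ or
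$E_8$, respectively.
\item Two division algebras $\A,\A'$ of type $E_6$ are isotopic if and only if
$\GH(\A)\cong\GH(\A')$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \cite[Theorem 4.3.1]{BDMS}, the map $\A\mapsto\Aut(K(\A))^\circ$ is a bijection
from the isotopy classes of central simple structurable division algebras to the
isomorphism classes of adjoint simple groups of $k$-rank one. Part (ii) is
contained in this and \cite[Theorem 6.4.4]{BDMS}.

The group $\GG(\A)$ has $k$-rank one exactly when $\GH(\A)$ is anisotropic. In that
case $\GG(\A)\cong\GG(\A')$ for a division algebra $\A'$. The two grading
cocharacters are conjugate, so $\A$ is isotopic to $\A'$ and is itself a division
algebra. This gives (i).

Part (iii) follows from the theorem of Tits that an adjoint group is determined by
its index and its anisotropic kernel \cite[2.7.1]{Ti66}. Here we use that the
symmetry of the diagram $A_5$ extends to the diagram $E_6$.
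\end{proof}

\section{Automorphisms}\label{se:aut}

Let $M=M(J,1)$ be split, and let $\Gamma$ be its automorphism group, viewed as a
smooth algebraic group. An automorphism maps $s_0$ to $\pm s_0$. If it fixes $s_0$,
then it preserves $V^+$ and $V^-$, acts on them dually, and preserves $N$ by
\eqref{eq:cube}. Conversely, every isometry of $N$ extends to such an automorphism.
The map $(\alpha,\beta;x,y)\mapsto(\beta,\alpha;y,x)$ is an automorphism negating
$s_0$. Hence
\[ \Gamma=\Inv(N)\rtimes\ZZ/2, \]
where $\Inv(N)$ is the isometry group of $N$. The scalars in $\Inv(N)$ form a
normal subgroup $Z\cong\mu_3$ of $\Gamma$, and every element negating $s_0$ inverts
$Z$. The groups $\Inv(N)$ are well known; see \cite[\S14]{Sp}.

In type $E_8$, $\Inv(N)$ is split and simply connected of type $E_6$.

In type $E_7$, $\Inv(N)=\SL_6/\mu_2$ acts on $V^+$ by the second exterior power.
The elements negating $s_0$ induce outer automorphisms, so
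$\Gamma/Z=\Aut(\PGL_6)$.

In type $E_6$, $J$ is the algebra of $3\times3$ matrices. We have
$\Gamma^\circ=(\SL_3\times\SL_3)/\mu_3$, where
\[ (g,h)\colon(\alpha,\beta;X,Y)\mapsto(\alpha,\beta;gXh^{-1},hYg^{-1}), \]
and $\Inv(N)$ is generated by $\Gamma^\circ$ and transposition. An element negating
$s_0$ either interchanges the two factors $\SL_3$, or lies in
$\Gamma^\circ\vartheta$, where
\[ \vartheta\colon(\alpha,\beta;X,Y)\mapsto(\beta,\alpha;Y^t,X^t). \]
Conjugation by $\vartheta$ maps $(g,h)$ to $(g^{-t},h^{-t})$.

\begin{definition}
Let $\A$ be of type $E_6$ or $E_7$. An automorphism $\omega$ of $\A$ is
{\em orthogonal} if $\omega^2=1$, $\omega(s_0)=-s_0$, and the centralizer of
$\omega$ in $\Aut(\A)$ has dimension $6$ or $15$, respectively.
\end{definition}

\begin{lemma}\label{le:conj}
Over $k_s$, the orthogonal automorphisms form a single conjugacy class. In type
$E_6$, they are the involutions in $\Gamma^\circ\vartheta$.
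\end{lemma}

\begin{proof}
If $\omega$ negates $s_0$, then $z\omega z^{-1}=z^2\omega$ for $z\in Z$. So $Z$ acts
simply transitively by conjugation on $Z\omega$, and we may work modulo $Z$.

Over $k_s$, the outer involutions of $\PGL_6$ form two classes under $\PGL_6(k_s)$.
They correspond to symmetric and to alternating forms, and their centralizers have
dimension $15$ and $21$. In type $E_6$, an involution interchanging the two factors
has a centralizer of dimension $8$. An involution in $\Gamma^\circ\vartheta$ is
outer on each factor $\PGL_3$. Such involutions form a single class, and their
centralizers have dimension $3+3$.
\end{proof}

\begin{lemma}\label{le:inner}
Let $\A$ be of type $E_n$. If $\A$ has an automorphism of order two fixing $s_0$,
then $\A$ is split by an extension of degree dividing $4$.
\end{lemma}

\begin{proof}
Over $k(\sqrt\mu)$, we have $\A=M(J,\eta)$, and the automorphism induces an
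isometry of $N$ of order two. If $x$ is an eigenvector with eigenvalue $-1$, then
$N(x)=-N(x)=0$. Now apply Lemma~\ref{le:split}(i).
\end{proof}

\chapter{The Cayley--Dickson process}\label{ch:CD}

\section{Recognizing Cayley--Dickson algebras}

Let $J$ be a Jordan algebra. A {\em Jordan norm of degree $4$} on $J$ is a quartic
form $Q$ with non-degenerate trace form, such that $Q(1)=1$ and
$Q(U_jj')=Q(j)^2Q(j')$ in all scalar extensions. Let $t$ be the derivative of $Q$
at $1$, and put $j^\theta=-j+\frac12t(j)1$.

\begin{construction}[\cite{AF84}]
For $\mu\in k^\times$, let $\CD(J,Q,\mu)=J\oplus s_0J$, with
\begin{align*}
(j_1+s_0j_2)(j_3+s_0j_4)&=j_1j_3+\mu(j_2j_4^\theta)^\theta
 +s_0\bigl(j_1^\theta j_4+(j_2^\theta j_3^\theta)^\theta\bigr),\\
\overline{j_1+s_0j_2}&=j_1-s_0j_2^\theta .
\end{align*}
This is a simple structurable algebra of skew-dimension one
\cite[Theorem 6.6]{AF84}, called a {\em Cayley--Dickson algebra}. If $J$ is central
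simple of degree $4$ and $Q$ is its generic norm, we write $\CD(J,\mu)$.
\end{construction}

Every automorphism of $J$ preserving $Q$ extends to an automorphism of
$\CD(J,Q,\mu)$ fixing $s_0$. There is also the automorphism $\omega_0$ of order two
that is $1$ on $J$ and $-1$ on $s_0J$.

\begin{proposition}\label{pr:recog}
Let $\A$ be of type $E_6$ or $E_7$. If $\A$ has an orthogonal automorphism, then
$\A\cong\CD(J,\mu)$ for a central simple Jordan algebra $J$ of degree $4$ and of
dimension $10$ or $16$, respectively.
\end{proposition}

\begin{proof}
Let $J_0$ be the Jordan algebra of symmetric $4\times4$ matrices in type $E_6$, and
of all $4\times4$ matrices in type $E_7$. Let $\mathcal C=\CD(J_0,1)$. An
automorphism of $\mathcal C$ commuting with $\omega_0$ preserves $J_0$ and maps
$s_0$ to $\pm s_0$. Hence the centralizer of $\omega_0$ is
$\Aut(J_0)\times\langle\omega_0\rangle$, which has dimension $6$ or $15$.

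The algebra $\mathcal C$ is a matrix algebra, and the multiplication formula shows
that
\[ V^+=\{x+s_0x\mid x\in J_0,\ t(x)=0\}. \]
The component of $(x+s_0x)^2$ in $J_0$ is $2x^2-\frac12t(x^2)1$, so the cubic norm
on $V^+$ is not zero. The group $\Aut(J_0)^\circ$ acts absolutely irreducibly on
$V^+$, so this norm has no linear factor. Since $\dim V^+$ is $9$ or $15$, the
corresponding cubic Jordan algebra is central simple. Thus $\mathcal C$ has the
same type as $\A$, and $\omega_0$ is orthogonal.

Let $\omega$ be an orthogonal automorphism of $\A$. By Lemma~\ref{le:conj}, the
pairs $(\A,\omega)$ and $(\mathcal C,\omega_0)$ are isomorphic over $k_s$. So $\A$
is the twist of $\mathcal C$ by a cocycle with values in
$\Aut(J_0)\times\langle\omega_0\rangle$. The first component of this cocycle
replaces $J_0$ by a form $J$. The second replaces $s_0$ by $\sqrt\mu\,s_0$ for some
$\mu\in k^\times$. The twist is therefore $\CD(J,\mu)$.
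\end{proof}

\section{Splitting fields}

\begin{proposition}\label{pr:twosplit}
Let $\A=\CD(J,Q,\mu)$ be a division algebra of type $E_6$, $E_7$ or $E_8$. Then $\A$
is split by an extension of degree dividing $16$.
\end{proposition}

\begin{proof}
For $0\ne x\in J$, the operator $U_x$ is injective on $\A$ and preserves $J$. So
$J$ is a Jordan division algebra, and $k[x]$ is a field.

We claim that $[k[x]:k]$ divides $4$. Over an algebraic closure, the norm identity
shows that $Q$ does not vanish on invertible elements. Hence every root of the
monic quartic polynomial $Q(\xi1-x)\in k[\xi]$ is a root of the minimal polynomial
of $x$. The latter is irreducible, so $Q(\xi1-x)$ is a power of it, and the claim
follows. In particular $k[x]/k$ is separable.

If $J$ were associative, it would be a field of degree at most $4$. Since
$\dim J\ge10$, we can choose $x$ outside the center of $J$. Put $L=k[x]$, and let
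$e$ be the idempotent of $k[x]\otimes_kL\subseteq J\otimes_kL$ that corresponds to
the diagonal factor $L$. Over $k_s$, the element $x$ is a linear combination of the
Galois conjugates of $e$. So $e$ is not central, and its Peirce space
$J_{1/2}(e)$ is non-zero.

It follows that $U_{1-2e}$ is an automorphism of $J\otimes_kL$ of order two. It
preserves $Q$, because $Q(1-2e)^2=Q(1)=1$. It therefore extends to an automorphism
of $\A\otimes_kL$ of order two fixing $s_0$, and Lemma~\ref{le:inner} applies.
\end{proof}

\chapter{Algebras of type $E_7$}\label{ch:E7}

\section{Unitary involutions in degree $6$}

The existence of $\alpha$ in the following lemma is due to Qu\'eguiner-Mathieu and
Tignol \cite{QT}. We write $\Int(a)$ for the map $b\mapsto aba^{-1}$.

\begin{lemma}\label{le:descent}
Let $K$ be a quadratic \'etale $k$-algebra. Let $B$ be a central simple $K$-algebra
of degree $6$ and exponent at most $2$, with a unitary $K/k$-involution $\sigma$.
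Then $\SU(B,\sigma)$ has
\begin{enumerate}[\rm(i)]
\item an outer $k$-automorphism $\alpha$ of order two whose fixed group has
dimension~$15$;
\item a maximal $k$-torus that is split by an extension of $2$-power degree.
\end{enumerate}
\end{lemma}

\begin{proof}
The index of $B$ is at most $2$. If $K=k\times k$, then the group is
$\SL_1(M_3(C))$ for a quaternion algebra $C$ over $k$. For $\alpha$ we take
inversion composed with an orthogonal involution. The torus comes from a product of
three quadratic \'etale subalgebras of $C$.

If $K$ is a field and $B$ is split, then $\sigma$ is adjoint to a diagonal
hermitian form. We take entrywise conjugation and the diagonal torus.

Now let $K$ be a field and $B=M_3(C)$, where $C$ is a quaternion division algebra
with canonical involution $*$. Choose a unitary $K/k$-involution $\sigma_0$ on $C$.
After diagonalizing a hermitian form, we may assume that
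\[ \sigma(b)=a\,\sigma_0(b)^t\,a^{-1},\qquad a=\diag(a_1,a_2,a_3),\qquad
   \sigma_0(a_i)=a_i. \]
The $\sigma_0$-symmetric elements form a $4$-dimensional $k$-space, on which
$\Trd(xy^*)$ is a $k$-valued bilinear form. Choose $w\ne0$ in this space orthogonal
to $a_1,a_2,a_3$. Put $x_i=a_iw^{-1}$ and $\sigma_1=\Int(w)\circ\sigma_0$. Then
\[ x_i^*=-x_i,\qquad\sigma_1(x_i)=x_i,\qquad
   \sigma(b)=x\,\sigma_1(b)^t\,x^{-1},\quad\text{where }x=\diag(x_1,x_2,x_3). \]
The map $\alpha=*\circ\sigma_1$ is a semilinear automorphism of $C$ of order two,
and $\alpha(x_i)=-x_i$. Applied entrywise to $B$, it commutes with $\sigma$. The
composite $\alpha\sigma\colon b\mapsto x(b^*)^tx^{-1}$ is an orthogonal involution,
because $(x^*)^t=-x$. The fixed group of $\alpha$ is thus a special orthogonal
group in degree $6$, which proves (i).

Finally, $x_i^2\in k$, so $K(x_1)\times K(x_2)\times K(x_3)$ is a $\sigma$-stable
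maximal \'etale subalgebra of $B$ that is split by a multiquadratic extension of
$k$. This proves (ii).
\end{proof}

\section{Classification}

\begin{theorem}\label{th:E7}
Every structurable algebra of type $E_7$ is isomorphic to $\CD(J,\mu)$ for a
central simple Jordan algebra $J$ of degree $4$ and dimension $16$ and some
$\mu\in k^\times$.
\end{theorem}

\begin{proof}
Let $\A$ be of type $E_7$, and let $K=k[s_0]$. In this proof, $\Gamma=\Aut(\A)$ and
$Z$ denote the twisted forms of the groups in section~\ref{se:aut}. We have
$\Gamma^\circ=\SU(B,\sigma)/\mu_2$, where $B$ has degree $6$ over $K$, and
$\Gamma/Z$ is the automorphism group of $\SU(B,\sigma)$. The representation $V^+$
is defined over $K$, and its Tits algebra is Brauer equivalent to $B\otimes_KB$
\cite[\S27]{KMRT}. So $B$ has exponent at most $2$.

Lemma~\ref{le:descent} now gives an element $\alpha\in(\Gamma/Z)(k)$, and a maximal
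$k$-torus $\GT$ of $\Gamma^\circ$ such that $H^1(k,\GT)$ is killed by a power of
$2$. Let $\omega\in\Gamma(k_s)$ be a lift of $\alpha$. The element $\omega^2\in Z$
commutes with $\omega$, and $\omega$ inverts $Z$. Hence $\omega^2=1$, and $\omega$
is orthogonal.

It remains to find a conjugate of $\omega$ that is defined over $k$. For each
$\gamma$ in the absolute Galois group, $\gamma(\omega)$ is again a lift of
$\alpha$. So there is a unique $z_\gamma\in Z(k_s)$ with
\[ \gamma(\omega)=z_\gamma^{-1}\,\omega\,z_\gamma . \]
By uniqueness, $(z_\gamma)$ is a cocycle. Its class is killed by $3$, so it becomes
trivial in $H^1(k,\GT)$. Write $z_\gamma=y^{-1}\gamma(y)$ with $y\in\GT(k_s)$. Then
\[ \gamma(y\omega y^{-1})
   =yz_\gamma\cdot z_\gamma^{-1}\omega z_\gamma\cdot z_\gamma^{-1}y^{-1}
   =y\omega y^{-1}. \]
Thus $\A$ has an orthogonal automorphism over $k$, and we conclude by
Proposition~\ref{pr:recog}.
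\end{proof}

\chapter{Algebras of type $E_6$}\label{ch:E6}

\section{A second construction}

\begin{construction}\label{co:new}
Let $K$ be a quadratic \'etale $k$-algebra with conjugation $s\mapsto\bar s$. Let
$D$ be a central simple $K$-algebra of degree $3$ with a unitary $K/k$-involution
$\sigma$. Let $u\in D^\times$ and $\lambda\in K^\times$ satisfy
\[ \sigma(u)=u,\qquad\Nrd(u)=\lambda\bar\lambda. \]
We write $\sharp$ for the adjoint of $D$ and $\times$ for its linearization. We
define $\A(D,\sigma,u,\lambda)$ to be the $k$-algebra $K\oplus D$ with
\begin{align*}
(s,x)(t,y)&=\bigl(st+\Trd(xu\sigma(y)),\
  sy+\bar tx+\bar\lambda\,\sigma(x\times y)u^{-1}\bigr),\\
\overline{(s,x)}&=(\bar s,x).
\end{align*}
\end{construction}

\begin{lemma}\label{le:new}
\begin{enumerate}[\rm(i)]
\item For $v\in D^\times$, the map $(s,x)\mapsto(s,xv)$ is an isomorphism
\[ \A(D,\sigma,u,\lambda)\to
   \A\bigl(D,\sigma,v^{-1}u\sigma(v)^{-1},\lambda\Nrd(v)^{-1}\bigr). \]
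\item $\A(D,\sigma,u,\lambda)$ is a structurable algebra of type $E_6$. It is split
if $K$ and $D$ are split.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $(xv)\times(yv)=v^\sharp(x\times y)$ and
$v^\sharp=\Nrd(v)v^{-1}$.

For (ii), we may assume by descent that $K$ and $D$ are split. Then
$D=M_3(k)\times M_3(k)$ and $\sigma(x_1,x_2)=(x_2^t,x_1^t)$. Write $u=(u_1,u_1^t)$
and $\lambda=(\lambda_1,\lambda_2)$. Choose $v_1$ of determinant $\lambda_1$, and
put $v=(v_1,(v_1^{-1}u_1)^t)$. Then
\begin{equation}\label{eq:v}
v\sigma(v)=u,\qquad\Nrd(v)=\lambda .
\end{equation}
By (i), we may assume that $u=1$ and $\lambda=1$. The map
\begin{equation}\label{eq:coord}
\bigl((\alpha,\beta),(x_1,x_2)\bigr)\mapsto(\alpha,\beta;x_1,x_2^t)
\end{equation}
is then an isomorphism onto the split algebra $M$ of type $E_6$, as one sees by
comparing the four components of the product.
\end{proof}

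\section{The anisotropic kernel}

For an invertible symmetric element $w\in D$, we denote by $\sigma_w$ the
involution
\[ a\mapsto d\,\sigma(a)^t\,d^{-1},\qquad d=\diag(1,w), \]
on $M_2(D)$. It is adjoint to the hermitian form $\langle1,w\rangle$.

We will use the following facts from \cite[\S10 and \S27]{KMRT}. Let $B$ have
degree $6$ over $K$, and let $\rho$ be a unitary involution on $B$. The third
exterior power representation of $\SU(B,\rho)$ is defined over $k$ if and only if
the discriminant algebra $\mathcal D(B,\rho)$ is split. The algebra
$\mathcal D(B,\rho)\otimes_kK$ is Brauer equivalent to $B^{\otimes3}$. If $B$ is
split and $\rho$ is adjoint to a hermitian form of determinant $\delta$, then
$\mathcal D(B,\rho)$ is Brauer equivalent to the quaternion algebra
$(K/k,-\delta)$. In particular, if $D$ is split, then
\begin{equation}\label{eq:disc}
\mathcal D(M_2(D),\sigma_w)\sim(K/k,-\Nrd(w)).
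\end{equation}

\begin{proposition}\label{pr:kernel}
We have $\GH(\A(D,\sigma,u,\lambda))\cong\SU(M_2(D),\sigma_{-u})$.
\end{proposition}

\begin{proof}
We first describe the action of $\Gamma$ on $\GH(M)=\SL(W)$, where $\dim W=6$. The
group $\Gamma$ acts on $K(M)$ by graded automorphisms. Since $\Gamma^\circ$ is
semisimple, its cover $\SL_3\times\SL_3$ acts through a homomorphism to $\SL(W)$.
Both factors act non-trivially, so $W$ is the sum of a $3$-dimensional
representation of each factor. Compare $\Lambda^3W$ with the action on $M$ given in
section~\ref{se:aut}. After replacing $W$ by its dual if necessary and choosing a
basis, we find that $(g,h)$ maps to $\diag(g,h)$.

The automorphism of $\SL_6$ induced by $\vartheta$ agrees with $a\mapsto a^{-t}$ on
$\SL_3\times\SL_3$. An automorphism that centralizes this subgroup is inner,
because $W$ is not self-dual as a module for it. So $\vartheta$ acts as
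\[ a\mapsto d_0\,a^{-t}\,d_0^{-1},\qquad d_0=\diag(1,1,1,\varepsilon,\varepsilon,\varepsilon), \]
for some $\varepsilon\in k^\times$.

Now let $\A=\A(D,\sigma,u,\lambda)$. Over $k_s$, choose an identification of
$(D,\sigma)$ with the split algebra with involution used in Lemma~\ref{le:new}, and
choose $v$ satisfying \eqref{eq:v}. These choices give an isomorphism $\A\to M$
over $k_s$, namely $x\mapsto xv$ followed by \eqref{eq:coord}. They also give an
isomorphism $\SU(M_2(D),\sigma_{\varepsilon u})\to\SL_6$ over $k_s$, namely
$\Int(\diag(1,v))^{-1}$ followed by the first projection. Any two sets of choices
differ by changes of the following three kinds.
\[
\begin{array}{l|c|c}
\text{change}&\text{effect on }M&\text{effect on }\SL_6\\ \hline
\text{inner automorphism of }(D,\sigma)&(g,g)&\Int(\diag(g,g))\\
\text{interchanging the factors of }D&\vartheta&a\mapsto d_0a^{-t}d_0^{-1}\\
\text{replacing }v\text{ by }v\cdot(h,h^{-t})^{-1}&(1,h)&\Int(\diag(1,h))
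\end{array}
\]
In each row, the last entry is the automorphism of $\GH(M)$ induced by the middle
entry. The Galois group permutes the choices, so the two descent cocycles
correspond. Therefore $\GH(\A)\cong\SU(M_2(D),\sigma_{\varepsilon u})$.

To find $\varepsilon$, apply this over the rational function field $k(\xi)$, with
$K=k(\sqrt\xi)$, $D$ split, $u=1$ and $\lambda=1$. The third exterior power
representation is defined over $k(\xi)$, since it is $\A$. By \eqref{eq:disc}, the
quaternion algebra $(\xi,-\varepsilon)$ is split. Hence $-\varepsilon$ is a square
in $k$, and $\langle1,\varepsilon u\rangle\cong\langle1,-u\rangle$.
\end{proof}

\section{Classification}

\begin{theorem}\label{th:E6}
\begin{enumerate}[\rm(i)]
\item Every structurable division algebra of type $E_6$ is isotopic to an algebra
$\A(D,\sigma,u,\lambda)$ for which $K$ is a field.
\item The algebra $\A(D,\sigma,u,\lambda)$ is a division algebra if and only if
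$\sigma_{-u}$ is anisotropic. If $D$ is a division algebra, this means that $u$ is
not of the form $x\sigma(x)$.
\item Two such division algebras are isotopic if and only if the corresponding
$k$-algebras with involution $(M_2(D),\sigma_{-u})$ are isomorphic.
\item A division algebra $\A(D,\sigma,u,\lambda)$ is isotopic to a Cayley--Dickson
algebra if and only if $D$ is split. In that case, it is isomorphic to one.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (ii) and (iii) follow from Propositions~\ref{pr:groups} and~\ref{pr:kernel},
because $\SU(B,\rho)$ determines $(B,\rho)$ \cite[\S26]{KMRT}. For the second
statement in (ii), a non-zero solution of $x\sigma(x)=yu\sigma(y)$ gives
$u=y^{-1}x\,\sigma(y^{-1}x)$.

(i) Let $\A$ be a division algebra of type $E_6$, and write $\GH(\A)=\SU(B,\rho)$,
with $B$ of degree $6$ over $K$. The representation $\A$ is defined over $k$, so
$\mathcal D(B,\rho)$ and $B^{\otimes3}$ are split. Hence $B=M_2(D)$ with $D$ of
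degree $3$. Since $\GH(\A)$ is anisotropic, $K$ is a field. Diagonalize the
hermitian form defining $\rho$, and absorb its first entry into the involution on
$D$. We obtain $\rho=\sigma_{-u}$ for suitable $\sigma$ and $u$.

There is an extension of $k$ of degree $1$ or $3$ over which $D$ splits: if $D$ is
a division algebra, take the field generated by a symmetric element outside $k$.
By \eqref{eq:disc}, the quaternion algebra $(K/k,\Nrd(u))$ splits over this
extension. It therefore splits over $k$, and $\Nrd(u)=\lambda\bar\lambda$ for some
$\lambda\in K^\times$. By Propositions~\ref{pr:kernel} and~\ref{pr:groups},
$\A(D,\sigma,u,\lambda)$ is a division algebra isotopic to $\A$.

(iv) Suppose that the algebra is isotopic to a Cayley--Dickson algebra. By
Proposition~\ref{pr:twosplit}, the group $\SU(M_2(D),\sigma_{-u})$ is split by an
extension of $2$-power degree. Then so is $D$. As $D$ has degree $3$, it is split.

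Conversely, let $D=M_3(K)$. We may assume that $\sigma$ is adjoint to a diagonal
hermitian form. By Lemma~\ref{le:new}(i), we may assume that $u$ is diagonal, and
then its entries lie in $k$. Applying that lemma again with
$v=\diag(\lambda,1,1)$, we may also assume that $\lambda=1$. Entrywise conjugation
$(s,x)\mapsto(\bar s,\bar x)$ is now an automorphism of order two that negates
$s_0$. It normalizes each of the two factors of $\Aut(\A)^\circ$, since these act
on $D$ by left and by right multiplication. So it is orthogonal by
Lemma~\ref{le:conj}, and Proposition~\ref{pr:recog} applies.
\end{proof}

\begin{example}\label{ex:Q}
Let $k=\QQ$ and $K=\QQ(i)$. Let $u=2\cos(2\pi/7)$ and $L=\QQ(u)$, and let $\phi$
generate the Galois group of $LK/K$. Put $\beta=(2+i)/(2-i)$, and consider the
cyclic algebra
\[ D=LK\oplus LKz\oplus LKz^2,\qquad z\ell z^{-1}=\phi(\ell),\qquad z^3=\beta. \]
The prime $2+i$ is inert in $LK$, and $\beta$ has valuation $1$ at this prime. So
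$\beta$ is not a norm, and $D$ is a division algebra. Since $\beta\bar\beta=1$,
complex conjugation on $LK$ extends to a unitary involution $\sigma$ with
$\sigma(z)=z^{-1}$.

The minimal polynomial of $u$ is $\xi^3+\xi^2-2\xi-1$, so $\Nrd(u)=1$. For
$x=\sum\ell_jz^j\ne0$, the component of $x\sigma(x)$ in $LK$ is
$\sum\ell_j\bar\ell_j$, which is totally positive. But $u$ has negative conjugates.
By Theorem~\ref{th:E6}, $\A(D,\sigma,u,1)$ is a $20$-dimensional structurable
division algebra over $\QQ$ that is not isotopic to a Cayley--Dickson algebra.
\end{example}

\begin{corollary}
Over a number field, no structurable division algebra of type $E_6$ is isotopic to
a Cayley--Dickson algebra.
\end{corollary}

\begin{proof}
Otherwise, by Theorem~\ref{th:E6} and \eqref{eq:disc}, there is an anisotropic
hermitian form of rank $6$ over some $K/k$ whose determinant $\delta$ is such that
$-\delta$ is a norm. At a real place where $K$ is complex, we have $\delta<0$, so
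the form is indefinite. Its $12$-dimensional trace form is therefore indefinite at
every real place. It is isotropic by the Hasse--Minkowski theorem, a contradiction.
\end{proof}

\chapter{Algebras of type $E_8$}\label{ch:E8}

\section{The Rost invariant}

For a split simply connected simple group $G$, the Rost invariant assigns to each
$G$-torsor over each extension $F/k$ a class in $H^3(F,\QQ/\ZZ(2))$. We use the
following results from \cite[Part II]{GMS}.
\begin{enumerate}[(R1)]
\item The Rost invariant generates the group of normalized invariants of $G$ with
these values. Its order is $1$ for $\SL_n$, $2$ for type $D_n$ with $n\ge4$, $6$
for type $E_6$, and $12$ for type $E_7$.
\item The Rost invariant of $E_8$ restricts to that of the standard subgroup $E_7$.
\item An invariant that vanishes on a generic torsor is zero.
\end{enumerate}

The split group of type $E_8$ is simply connected and equal to its own automorphism
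group. So every group $\GG$ of type $E_8$ has a Rost invariant $r(\GG)$. For an
algebra $\A$ of type $E_8$, we put $r(\A)=r(\GG(\A))$. This class depends only on
the isotopy class of $\A$. By restriction and corestriction,
\begin{equation}\label{eq:cor}
\text{if $\A$ is split by an extension of degree $m$, then $m\,r(\A)=0$.}
\end{equation}

\begin{lemma}\label{le:six}
\begin{enumerate}[\rm(i)]
\item Let $\GG$ be a group of type $E_8$ with a Levi $k$-subgroup of a parabolic
$k$-subgroup whose derived group $\GH$ has type $E_7$. If $\GH$ is isotropic, then
$6\,r(\GG)=0$.
\item If $\A$ is a matrix algebra of type $E_8$, then $6\,r(\A)=0$.
\item If $\A$ has type $E_8$ and has an automorphism $\omega$ of order two with
$\omega(s_0)=-s_0$, then $6\,r(\A)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The class of $\GG$ reduces to a standard Levi subgroup of the split group whose
diagram is a proper subdiagram of $E_7$. The quotient of this Levi subgroup by its
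derived group is a split torus, so the class reduces further to the derived group.
That group is a product of split simply connected groups of types $A_n$, $D_n$ and
$E_6$. Now apply (R1).

(ii) Since $s_0^2$ is a square, $\A$ is the twist of the split algebra by a cocycle
with values in $\Inv(N)$. This group is split and simply connected of type $E_6$,
so (R1) applies again.

(iii) By (ii), we may assume that $K=k(\sqrt\mu)$ is a quadratic field extension.
Let $\A=\A^+\oplus\A^-$ be the eigenspace decomposition for $\omega$, and put
\[ \A_1=\A^+\oplus\sqrt\mu\,\A^-\subseteq\A\otimes_kK. \]
This $k$-algebra becomes isomorphic to $\A$ over $K$, so $2r(\A)=2r(\A_1)$ by
corestriction. Its skew element $\sqrt\mu\,s_0$ has square $\mu^2$. Hence $\A_1$ is
a matrix algebra, and $6r(\A)=6r(\A_1)=0$ by (ii).
\end{proof}

\section{Algebras that cannot be obtained by doubling}

\begin{theorem}\label{th:E8}
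Let $\A$ be a structurable algebra of type $E_8$ such that $r(\A)$ has order $12$.
Then the following hold.
\begin{enumerate}[\rm(i)]
\item $\A$ is a division algebra.
\item No isotope of $\A$ has an automorphism of order two. In particular, $\A$ is
not isotopic to a Cayley--Dickson algebra.
\item In every isotope of $\A$, each proper subalgebra of skew-dimension one has
dimension $2$, $4$ or $8$.
\end{enumerate}
Moreover, every field $k$ of characteristic different from $2$ and $3$ has a
finitely generated extension over which such an algebra exists.
\end{theorem}

\begin{proof}
Part (i) follows from Lemma~\ref{le:six}(i) and Proposition~\ref{pr:groups}(i).
The hypothesis is invariant under isotopy, so it suffices to prove (ii) and (iii)
for $\A$ itself.

(ii) An automorphism of order two either fixes or negates $s_0$. In the first case,
$4r(\A)=0$ by Lemma~\ref{le:inner} and \eqref{eq:cor}. In the second case,
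$6r(\A)=0$ by Lemma~\ref{le:six}(iii). Both contradict the hypothesis.

(iii) Let $\B$ be a subalgebra containing $s_0$. For $0\ne x\in\B$, the operator
$U_x$ is injective, hence bijective, on $\B$. So $\B$ contains the conjugate
inverse $U_x^{-1}x$. Thus $\B$ is a division algebra, and in particular it is
simple.

Over $k(\sqrt\mu)$, write $\A=M(J,\eta)$ and $\B=M(J',\eta')$. The norm of $J$ is
anisotropic, since otherwise $4r(\A)=0$ by Lemma~\ref{le:split}(i) and
\eqref{eq:cor}. The space $V^+$ of $\B$ is contained in that of $\A$. By
\eqref{eq:cube}, either $J'=0$ or the norm of $J'$ is anisotropic. A cubic Jordan
division algebra with non-degenerate trace form has dimension $1$, $3$, $9$ or
$27$, and it is central simple if its dimension is $9$ \cite[\S37]{KMRT}. So
$\dim\B\in\{2,4,8,20,56\}$, and if $\dim\B=20$, then $\B$ has type $E_6$.

Suppose that $\dim\B=20$. Every isotope of $\B$ is isomorphic to a conjugate
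isotope $\B^{\langle w\rangle}$ with $w\in\B$, and the formulas defining these
isotopes show that $\B^{\langle w\rangle}$ is a subalgebra of
$\A^{\langle w\rangle}$ \cite[\S2.5]{BDMS}. By Theorem~\ref{th:E6}(i), we may
therefore assume that $\B=\A(D,\sigma,u,\lambda)$. Choose a field $L\supseteq K$
that splits $D$, with $[L:k]$ dividing $6$. By Lemma~\ref{le:new}(ii), $\B$ is
split over $L$, with $V^+=M_3(L)$. The matrices whose last two rows vanish form a
$3$-dimensional space on which $v^2=0$. By Lemma~\ref{le:split}(ii), $\A$ is split
over $L$ as well. So $6r(\A)=0$, a contradiction.

It remains to prove existence. Take a generic torsor under the split simply
connected group of type $E_7$; it is defined over a finitely generated extension of
$k$. By (R1) and (R3), its Rost invariant has order $12$. Let $\GG$ be the twist of
the split group of type $E_8$ by this torsor. By (R2), $r(\GG)$ has order $12$. The
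group $\GG$ has a parabolic subgroup with Levi factor of type $E_7$, and the
derived group of that factor is anisotropic by Lemma~\ref{le:six}(i). So $\GG$ has
index $E_{8,1}^{133}$, and Proposition~\ref{pr:groups}(ii) provides the algebra.
\end{proof}

\begin{remark}
The proof of (ii) only uses that the order of $r(\A)$ is divisible by $4$ in order
to exclude the automorphism $\omega_0$. So these algebras do not become isotopic to
Cayley--Dickson algebras over any extension of odd degree. For a Cayley--Dickson
{\em division} algebra of type $E_8$, Lemma~\ref{le:six}(iii) and
Proposition~\ref{pr:twosplit} together give $2r(\A)=0$.
\end{remark}

\chapter{Moufang sets}\label{ch:MS}

Hermitian structurable algebras give rise to classical groups \cite[\S6.3]{BDMS}.
So the algebras of Example~\ref{ex:Q} and Theorem~\ref{th:E8} are not isotopic to
hermitian algebras either, and they answer \cite[Remark 2.3.10]{BDMS} in the
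negative. On the positive side, we have the following classification.

\begin{corollary}\label{co:list}
Let $\A$ be a structurable division algebra of skew-dimension one that is not of
type $E_8$. Then $\A$ is isotopic to a hermitian structurable algebra, to a
Cayley--Dickson algebra, or to an algebra $\A(D,\sigma,u,\lambda)$ with $D$ a
division algebra. The algebras of the last kind are not isotopic to algebras of the
first two kinds.
\end{corollary}

\begin{proof}
If the group of $\A$ is classical or of trialitarian type, then $\A$ is isotopic to
a hermitian algebra or to the Cayley--Dickson double of a quartic field
\cite[\S\S6.3, 6.4 and 6.6]{BDMS}. The remaining cases are Theorems~\ref{th:E7}
and~\ref{th:E6}.
\end{proof}

We now write down the Moufang sets. For a division algebra $\A$ of skew-dimension
one, define $k$-valued forms by
\[ x\bar y-y\bar x=\langle x,y\rangle s_0,\qquad
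   \nu(x)=\tfrac16\langle x,U_x(s_0x)\rangle, \]
where $U_xy=2(x\bar y)x-(x\bar x)y$. Let $\mathcal U=\A\times k$, with addition
\[ (x,c)+(y,d)=(x+y,\ c+d+\langle x,y\rangle). \]
For $(x,c)\ne(0,0)$, put
\begin{equation}\label{eq:tau}
(x,c).\tau=\frac1{\nu(x)-\mu c^2}
  \Bigl(c\,s_0x+\frac1{3\mu}\,s_0U_x(s_0x),\ -c\Bigr).
\end{equation}

\begin{corollary}
The Moufang sets of the groups with index $\prescript{2}{}E_{6,1}^{35}$ are
precisely the Moufang sets $\mathbb M(\mathcal U,\tau)$ obtained from the algebras
$\A(D,\sigma,u,\lambda)$ with $\sigma_{-u}$ anisotropic. Those of the groups with
index $E_{7,1}^{66}$ are precisely the ones obtained from the division algebras
$\CD(J,\mu)$, with $J$ central simple of degree $4$ and dimension $16$.
\end{corollary}

\begin{proof}
Identify $(x,c)$ with $(x,cs_0)$ in \cite[Theorem 5.1.6]{BDMS}. In the notation
used there, for $x\ne0$ and $c\ne0$ we have
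\[ q_x(s_0)=\nu(x)s_0,\qquad q_{\hat x}=q_x^{-1},\qquad
   \widehat{cs_0}=-\frac{s_0}{c\mu},\qquad
   \nu(x)\hat x=-\frac1{3\mu}\,s_0U_x(s_0x); \]
the last formula is \cite[Proposition 2.11]{AF84}. Substituting these into the
permutation given in that theorem yields \eqref{eq:tau}, also when $x=0$ or $c=0$.
Isotopic algebras have isomorphic Moufang sets, so the result follows from
Proposition~\ref{pr:groups} and Theorems~\ref{th:E7} and~\ref{th:E6}.
\end{proof}

\backmatter

\end{document}
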